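\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pn}{\Phi_{\mathrm{norm}}}
\newcommand{\pn}{\phi_{\mathrm{norm}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Probability Matching and Reference Priors\\ for Time-Censored Reliability Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a life test stops at a fixed number of failures, one prior gives credible bounds with exact frequentist coverage for every quantile of a log-location-scale distribution. That prior is both an independence Jeffreys (IJ) prior and an ordered reference prior. Tian, Lewis-Beck, Niemi and Meeker extended the IJ prior to tests that stop at a fixed time, assessed it by simulation, and left the reference priors open. This paper determines how much of the theory carries over. Let $m$ be the expected number of failures. No fixed prior has one-sided coverage error $o(m^{-1/2})$ for two quantiles at once. We find the smallest worst-case error that a single prior can have, including its constant, and a data-dependent prior that attains it. A prior tailored to the quantile does better. Placing an explicit, randomized fractional failure at the censoring time gives error at most $C/m$ for all sample sizes, censoring times, parameter values, quantiles and credible levels. Finally, we derive the ordered reference priors. They differ from the IJ prior, and the one for a quantile does not exist.
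\end{abstract}

\section{Background and Motivation}
\subsection{Credible Bounds from Time-Censored Life Tests}
Life tests usually end on a date fixed in advance (Type~1 censoring), often with only a small fraction failed. The theory of noninformative priors is best developed for tests that end at a fixed number of failures (Type~2 censoring). In that case the \emph{flat} prior $\pi(\mu,\sigma)\propto1/\sigma$ gives exact coverage for all quantiles. It is also the IJ prior, and it is the ordered reference prior whether a quantile or $\sigma$ comes first.

Tian et al.\ (2024), referred to below as TLNM, collect these priors in their Table~1 and derive the IJ prior for Type~1 censoring. Their evidence on its coverage is a simulation. They leave the Type~1 reference priors blank, and expect the IJ prior to approximate them.

We settle both the coverage question and the reference-prior question. Because reliability data are so heavily censored, we measure errors by the expected number of failures $m$. Our main upper bounds remain valid as the fraction failing tends to zero.

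\subsection{Literature Review}
Exact matching for complete and Type~2 censored data is discussed by Lawless (2003) and DiCiccio, Kuffner and Young (2017). Sun (1997) studies Weibull matching and reference priors. De Santis, Mortera and Nardi (2001) study Jeffreys priors under censoring, and Ajmal, Danish and Tahira (2022) give reference priors for a Weibull model with random censoring.

The general form of the leading coverage error is classical (Welch and Peers 1963; Peers 1965; Datta and Ghosh 1995). Datta (1996) considers several parametric functions at once. Woodroofe (1986) and Sweeting (2001) study the effect of stopping rules. Our treatment of nonsmooth priors uses the averaging argument of this literature; see Datta and Mukerjee (2004). Wasserman (2000) and Sweeting (2005) obtain matching from data-dependent priors, and our priors are local priors in Sweeting's sense. Sweeting and Jewson (2026) choose priors by minimizing a discrepancy in the related problem of prediction.

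For Type~1 censoring, the closest result is that of Jeng, Lahiri and Meeker (2005). They prove second-order accuracy of the bootstrapped signed root likelihood ratio when the parameters and the censoring time are fixed. Edgeworth expansions for partly discrete data are given by Bai and Rao (1991) and Bentkus, G\"otze and van Zwet (1997). We adapt the sample-splitting method of that literature to heavy censoring. Correction by fractional observations is familiar from Firth (1993), and randomizing a count goes back to Stevens (1950).

To our knowledge, the sharp lower bound, the two-quantile obstruction, the explicit priors, the uniformity in the fraction failing, and the Type~1 reference priors are new.

\subsection{Overview}
Section~\ref{s:model} sets out the model. Section~\ref{s:error} gives the leading coverage error and its smallest possible size. Section~\ref{s:priors} constructs priors that attain this size or remove the term. Section~\ref{s:ref} gives the reference priors, and Section~\ref{s:end} concludes. Proofs are in the appendix.

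\section{Review of the Model, Fisher Information, and Coverage}\label{s:model}
\subsection{Log-Location-Scale Distributions}
The log failure time is $\mu+\sigma Z$, where $Z$ has cdf $\Phi$ and pdf $\phi$. A test of $n$ independent units stops at time $t_c$ with $r$ failures. Write
\[
y_c=\log t_c,\qquad z=(y_c-\mu)/\sigma,\qquad p_c=\Phi(z),\qquad m=np_c .
\]
Throughout, $\phi$ is positive, real analytic and log-concave, and $\ell=\log\phi$ satisfies
\begin{equation}\label{e:A}
|\ell^{(j)}|\le K(1+|\ell'|),\qquad j=2,\dots,5,
\end{equation}
for some $K$. This covers the Weibull, lognormal, loglogistic and Fr\'echet distributions. For these, $\ell'(y)$ is $1-e^y$, $-y$, $1-2\Phi(y)$ and $e^{-y}-1$, respectively.

\subsection{The Fisher Information Matrix}
Let $\lambda=\phi/(1-\Phi)$ and $H=\lambda'/\lambda$. Define the vectors
\[
\be=(1,z)^\top,\qquad \be_\sigma=(0,1)^\top,\qquad \bb=\bb(z)=H(z)\be+\be_\sigma .
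\]
The information for $(\mu,\sigma)$ is $n\sigma^{-2}\FF(z)$, where (Escobar and Meeker 1994)
\begin{equation}\label{e:F}
\FF(z)=\begin{pmatrix}f_{11}&f_{12}\\ f_{12}&f_{22}\end{pmatrix}=\int_{-\infty}^z\bb(y)\bb(y)^\top\phi(y)\,dy .
\end{equation}
We use the inner product $\ip{\mathbf x}{\mathbf y}=p_c\,\mathbf x^\top\FF(z)^{-1}\mathbf y$ and its norm $\|\cdot\|$. Also put $J_k=k^2f_{11}-2kf_{12}+f_{22}$. The IJ prior of TLNM is $\sigma^{-1}(f_{11}J_k)^{1/2}$ with $k=\Phi^{-1}(p_r)$. Their simulation takes $p_r=r/(2n)$.

\subsection{Priors and Coverage Error}
A \emph{target} is either a log quantile $y_p=\mu+\Phi^{-1}(p)\sigma$ or the parameter $\sigma$. We write it as $\psi=a_1\mu+a_2\sigma$ and put $\bu=\ba/\|\ba\|$. Let $q_\alpha$ be the posterior $\alpha$ quantile of $\psi$, with $q_\alpha=\infty$ if the posterior is improper. Define
\[
\Err(\psi,\alpha)=\Pr(\psi\le q_\alpha)-\alpha,\qquad d_\alpha=\pn\{\Pn^{-1}(\alpha)\}.
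\]
Bounds for a failure probability $F(t_e)$ follow by inverting the quantile bounds, because $y_p\le\log t_e$ if and only if $F(t_e)\ge p$.

A fixed prior is \emph{tempered} if its density is positive and continuous and, for some $K$,
\begin{equation}\label{e:temp}
\iint\pi(\mu,\sigma)\,\sigma^{-K}e^{-K(1+|\mu|)/\sigma}\,d\mu\,d\sigma<\infty .
\end{equation}
All proper priors satisfy \eqref{e:temp}, as do the flat, Jeffreys and IJ priors.

A prior $\pi(\mu,\sigma;r/n)$, which may depend on the fraction failed, is \emph{smooth} if two conditions hold. It is positive and twice continuously differentiable for $0<r/n<1$, and the integral \eqref{e:temp} is locally bounded in $r/n$. Its \emph{gradient} is
\[
\bg=-\sigma\nabla_{(\mu,\sigma)}\log(\sigma\pi),\qquad\text{evaluated at } r/n=p_c .
\]
The flat prior has $\bg=0$.

\section{Coverage Error under Type~1 Censoring}\label{s:error}
\subsection{The Leading Term}
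Define
\begin{equation}\label{e:delta}
s(z,\ba)=\frac{\phi(z)}{\Phi(z)}\Big\{\ip\be\bb-\tfrac12\ip\be\bu\ip\bb\bu\Big\},\qquad
\delta=s(z,\ba)\ip\bb\bu-\ip\bg\bu .
\end{equation}

\begin{theorem}\label{t:exp}
Fix $\mu,\sigma,t_c$ and a smooth prior. As $n\to\infty$, uniformly in the target and in $\alpha$,
\begin{equation}\label{e:exp}
\Err(\psi,\alpha)=d_\alpha\,\delta\,m^{-1/2}+O(m^{-1}).
\end{equation}
\end{theorem}

Since $d_\alpha=d_{1-\alpha}$, the leading terms cancel in an equal-tail interval. This explains the offsetting tail errors in the simulation of TLNM. Reliability requirements are usually one-sided, however, and then there is no cancellation.

\subsection{The Best That One Prior Can Do}
The prior enters \eqref{e:delta} linearly in $\bu$, while censoring contributes a cubic term. Let $\vartheta,\vartheta_e,\vartheta_b$ be the polar angles of $\bu,\be,\bb$ in an orthonormal frame. The product formula for cosines gives
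\[
4\ip\be\bu\ip\bb\bu^2=\|\bb\|^2\ip\be\bu+2\ip\be\bb\ip\bb\bu+\|\be\|\,\|\bb\|^2\cos(3\vartheta-\vartheta_e-2\vartheta_b).
\]
Therefore
\begin{equation}\label{e:harm}
\delta=\ip{\bg_*-\bg}{\bu}-\kappa(z)\cos(3\vartheta-\vartheta_e-2\vartheta_b),
\end{equation}
where
\[
\bg_*=\frac{\phi(z)}{\Phi(z)}\Big\{\tfrac34\ip\be\bb\,\bb-\tfrac18\|\bb\|^2\be\Big\},\qquad
\kappa(z)=\frac{\phi(z)}{8\Phi(z)}\|\be\|\,\|\bb\|^2>0 .
\]
No choice of $\bg$ affects the second term of \eqref{e:harm}.

\begin{theorem}\label{t:lower}
Fix $t_c$ and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] For every smooth prior and every $(\mu,\sigma)$,
\[
\lim_{n\to\infty}\sqrt m\,\sup_p|\Err(y_p,\alpha)|\ge d_\alpha\kappa(z).
\]
Equality holds if and only if $\bg=\bg_*$.
\item[(b)] For every tempered prior and every neighborhood $O$ of a point with standardized censoring time $z$,
\[
\liminf_{n\to\infty}\ \sup_{(\mu,\sigma)\in O}\ \sup_p\sqrt m\,|\Err(y_p,\alpha)|\ge d_\alpha\kappa(z).
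\]
\item[(c)] No tempered prior has $\Err=o(n^{-1/2})$ for two distinct targets, uniformly on a nonempty open set of parameter values.
\end{enumerate}
\end{theorem}

A single target can always be matched locally by solving the differential equation of Peers (1965). So the number two in (c) is best possible.

\section{Priors That Attain or Remove the Leading Error}\label{s:priors}
\subsection{The Minimax and Fractional-Failure Priors}
Consider the priors
\begin{equation}\label{e:fam}
\pi(\mu,\sigma)\propto\sigma^{-1-\gamma}\exp\{\nu(y_c-\mu)/\sigma\},
\end{equation}
which have gradient $\nu\be+\gamma\be_\sigma$. We compute $\gamma$ and $\nu$ at $\hat z=\Phi^{-1}(r/n)$, and set both to zero if $r=0$ or $r=n$. There are three choices.
\begin{itemize}
\item The \emph{minimax prior} takes
\[
\gamma=\tfrac34(\phi/\Phi)\ip\be\bb,\qquad \nu=\gamma H-\tfrac18(\phi/\Phi)\|\bb\|^2 .
\]
It has $\bg=\bg_*$ and does not depend on the target.
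\item The \emph{fractional-failure prior} for the target $\ba$ takes $\gamma=s(\hat z,\ba)$ and $\nu=\gamma H(\hat z)$. It has $\delta=0$.
\item The \emph{randomized fractional-failure prior} takes
\[
\gamma=s(\hat z,\ba)+V\min\{1,2(1-r/n)\},\qquad\nu=\gamma H(\hat z).
\]
Here $V$ is independent of the data and is the sum of four independent uniform variables on $(-\frac12,\frac12)$.
\end{itemize}
Counting $\gamma$ survivors as failures at $t_c$ multiplies the likelihood by $\{\lambda(z)/\sigma\}^\gamma$. For the Weibull distribution $\lambda(z)=e^z$, so the last two priors do exactly this to the flat-prior posterior. For other distributions they replace $\log\lambda$ by its tangent at $\hat z$. All three need the information matrix at only one point.

\subsection{Coverage over the Whole Parameter Space}
\begin{theorem}\label{t:unif}
There are constants $C$, depending only on $\Phi$, and $C_\varepsilon$, depending only on $\Phi$ and $\varepsilon>0$, such that (a) and (b) hold for all $n$, $t_c$, $\mu$, $\sigma$, targets and $\alpha$.
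\begin{enumerate}
\item[(a)] The randomized fractional-failure prior has
\[
|\Err(\psi,\alpha)|\le C/m ,
\]
where the coverage probability includes the draw of $V$.
\item[(b)] Suppose that the target is $\sigma$, or that $p_c\ge\varepsilon$, or that $|\log(p/p_c)|\ge\varepsilon$. Then \eqref{e:exp} holds with remainder at most $C_\varepsilon/m$ for the flat, minimax and fractional-failure priors. In particular, $|\Err|\le C_\varepsilon/m$ for the fractional-failure prior, and $|\Err|\le d_\alpha\kappa(z)m^{-1/2}+C_\varepsilon/m$ for the minimax prior.
\item[(c)] The restriction in (b) cannot be dropped. Take the Weibull distribution and $p=p_c$, and let $n\to\infty$ with $m\ge2$ fixed. For each prior in (b),
\[
\liminf_n\ \sup_\alpha|\Err|\ge\tfrac12\Pr\{\mathrm{Poisson}(m)=\lfloor m\rfloor\}.
\]
The right side is asymptotic to $(8\pi m)^{-1/2}$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

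Thus randomization is needed only for quantiles near the censoring time in a heavily censored test. There the posterior depends almost entirely on the integer $r$.

\subsection{Comparison of Priors under Heavy Censoring}
Let $p_c\to0$ with $x=\log(p/p_c)=\tan\vartheta$ fixed. By Lemma~\ref{l:tail}(iii) in the appendix, the limits are the same for all distributions considered. In suitable coordinates the inner product becomes Euclidean, and
\[
(\phi/\Phi)\be\to(1,0),\qquad\bb\to(1,1),\qquad\bu\to(\cos\vartheta,\sin\vartheta).
\]
For a prior that behaves locally like $p_c^{\,\nu_0}\sigma^{-1-\gamma}$, it follows that
\[
\delta\to(\tfrac12-\nu_0)\cos\vartheta+(\tfrac34-\gamma)\sin\vartheta-\tfrac14\sin3\vartheta,\qquad\kappa\to\tfrac14 .
\]
By \eqref{e:F}, the local exponents of $p_c$ in $f_{11}$, $\det\FF$ and $J_k$ tend to $1$, $2$ and $(1-x_r)^2/(1+x_r^2)$, where $x_r=\log(p_r/p_c)$. This gives Table~\ref{tab}.

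\begin{table}[ht]
\centering
\caption{Limiting error coefficients under heavy censoring}\label{tab}
\begin{tabular}{lcclc}
\toprule
Prior&$\nu_0$&$\gamma$&Limit of $\delta$&Largest $|\delta|$\\
\midrule
Flat&0&0&$\sin^3\vartheta+\frac12\cos\vartheta$&1.04\\
IJ with $p_r=r/(2n)$&1.468&0&$\sin^3\vartheta-0.968\cos\vartheta$&1.16\\
Jeffreys&1&1&$-\sin\vartheta\cos^2\vartheta-\frac12\cos\vartheta$&0.81\\
Minimax&$1/2$&$3/4$&$-\frac14\sin3\vartheta$&0.25\\
Fractional failure&$s$&$s$&0&0\\
\bottomrule
\end{tabular}
\end{table}

In this limit the IJ prior beats the flat prior when $p$ exceeds roughly $2p_c$, but its worst case is slightly larger. The minimax prior reduces either worst case by a factor of more than four. The fractional weight tends to
\[
s=1-\frac{1+x}{2(1+x^2)},
\]
which lies between $0.39$ and $1.11$ failures.

\section{Ordered Reference Priors for Type~1 Censoring}\label{s:ref}
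We use the algorithm of Berger and Bernardo (1992) with increasing rectangles, as TLNM do for Type~2 censoring. Consider an ordering $\{\theta_1,\theta_2\}$ with information matrix $\mathcal I$. On the $i$th rectangle take
\[
\pi_i(\theta_2\mid\theta_1)\propto\mathcal I_{22}^{1/2},\qquad
\pi_i(\theta_1)\propto\exp\Big\{\tfrac12\int\log\frac{\det\mathcal I}{\mathcal I_{22}}\ \pi_i(\theta_2\mid\theta_1)\,d\theta_2\Big\}.
\]
The reference prior is the limit of $\pi_i(\theta)/\pi_i(\theta^*)$ for a fixed $\theta^*$. Let the $i$th range of $\sigma$ be $[e^{-A_i},e^{B_i}]$, with $A_i,B_i\to\infty$. Let $\zeta=(\log t_e-\mu)/\sigma$, so that $F(t_e)=\Phi(\zeta)$.

\begin{theorem}\label{t:ref}
\begin{enumerate}
\item[(a)] For the orderings $\{\sigma,y_p\}$ and $\{\sigma,\zeta\}$, the reference prior is $\sqrt{f_{11}(z)}/\sigma$ in the respective coordinates.
\item[(b)] For the ordering $\{\zeta,\sigma\}$, put $\tau=0$ if $t_e\ge t_c$. If $t_e<t_c$, suppose that $A_i/(A_i+B_i)\to\tau$. Let
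\[
c_0=\sqrt{J_\zeta(\zeta)},\quad c_\infty=\sqrt{J_\zeta(\infty)},\quad N=(1-\tau)c_0+\tau c_\infty,\quad w=(1-\tau)c_0/N .
\]
Then the reference prior is
\[
\pi(\zeta,\sigma)\propto\frac{\sqrt{J_\zeta(z)}}{N\sigma}
\left\{\frac{\det\FF(\zeta)}{c_0^2}\right\}^{w/2}
\left\{\frac{\det\FF(\infty)}{c_\infty^2}\right\}^{(1-w)/2}.
\]
\item[(c)] For the ordering $\{y_p,\sigma\}$, no sequence of rectangles gives a finite, positive limit. If $y_p>y_c>y_p'$, then for all $\sigma,\sigma'$,
\[
\pi_i(y_p,\sigma)/\pi_i(y_p',\sigma')=O(A_ie^{-A_i/2})\to0 .
\]
\end{enumerate}
\end{theorem}

The other ordered priors in Table~1 of TLNM follow by transforming each coordinate separately. The ratio of the IJ prior to the $\{\sigma,y_p\}$ reference prior is $\sqrt{J_k(z)}$, which tends to zero with $p_c$. With a quantile first, the algorithm gives no weight to quantiles beyond the end of the test. So the Type~2 equivalence of IJ and reference priors fails under Type~1 censoring.

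\section{Concluding Remarks and Areas for Future Research}\label{s:end}
Under time censoring, a single smooth prior for all quantiles leaves a worst-case one-sided error of at least $d_\alpha\kappa(z)/\sqrt m$, to leading order. The minimax prior attains this bound. If the quantile is chosen first, a fractional failure reduces the error to order $1/m$ across the whole parameter space.

We have not evaluated the constant $C$, so Theorem~\ref{t:unif} does not tell an analyst how accurate a bound is with ten failures. Simulation would be useful for that purpose. Our results also assume one censoring time. Staggered entry and regression models remain to be studied.

\appendix
\part*{Appendix}
\section{Overview of the Appendix}
Section~\ref{a:norm} introduces coordinates in which the model stays regular as $p_c\to0$. Sections~\ref{a:post} and~\ref{a:edge} expand the posterior probability and its sampling distribution. The remaining sections prove the theorems.

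Constants $c,C>0$ and $O(\cdot)$ terms are uniform over the cases covered by the statement being proved. We take $m$ to be large. For bounded $m$, Theorem~\ref{t:unif}(a) and (b) follow by enlarging the constants.

\section{A Normalized Parameterization}\label{a:norm}
Change units so that the true $(\mu,\sigma)$ is $(0,1)$. Put $\bar z=\min(z,0)$ and $\omega=\Phi(\bar z)/\phi(\bar z)$. Write a log time as $y=\bar z+\omega x$, and let $X$ and $x_c$ correspond to $Z$ and $z$. Define $\theta$ by
\[
(y-\mu)/\sigma=y+\omega(\theta_1+\theta_2x).
\]
Then $1/\sigma=1+\theta_2$, and the true value is $\theta=0$. One unit has log-likelihood
\[
l(\theta)=\begin{cases}\log(1+\theta_2)+\ell\{y+\omega(\theta_1+\theta_2x)\}&\text{for a failure},\\
\log[1-\Phi\{z+\omega(\theta_1+\theta_2x_c)\}]&\text{for a survivor}.\end{cases}
\]
Apart from the term $\log(1+\theta_2)$, this is concave (Burridge 1981).

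For any vector $\ba$ write $\tilde\ba=\JJ\ba=(\omega a_1,\ a_2-\bar za_1)^\top$. The information in one unit at $\theta=0$ is $p_cI$, where $I=p_c^{-1}\JJ\FF(z)\JJ^\top$. Hence $\ip\ba\bb=\tilde\ba^\top I^{-1}\tilde\bb$. A target is at most its true value exactly on the half-plane $\tilde\ba\cdot\theta\ge0$. When the posterior is proper, therefore,
\begin{equation}\label{e:U}
\psi\le q_\alpha\iff U\le\alpha,\qquad\text{where } U=\Pr(\tilde\ba\cdot\theta\ge0\mid\text{data}).
\end{equation}

\begin{lemma}\label{l:tail}
Let $\rho=1+|\ell'|$.
\begin{enumerate}
\item[(i)] $\rho(y+v)\le e^{K|v|}\rho(y)$, $\lambda\le C\rho$, and $|\lambda^{(j)}|\le C\lambda\rho^j$ for $j\le3$.
\item[(ii)] $\omega\rho(\bar z)\le C$. For every $q$,
\[
\E[\{\omega\rho(Z)\}^q+e^{c|X|};\,Z\le z]\le C_qp_c .
\]
For every $\varepsilon>0$, $|y|+\rho(y)\le C_\varepsilon[\Phi(y)\{1-\Phi(y)\}]^{-\varepsilon}$.
\item[(iii)] Let $z\to-\infty$ and $y=z+\omega x$. Locally uniformly in $x$,
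\[
\omega\ell'(y)\to1,\quad\omega H(y)\to1,\quad\omega^2\ell''(y)\to0,\quad\Phi(y)/p_c\to e^x .
\]
Also, $I$ tends to the identity.
\item[(iv)] The eigenvalues of $I$ lie in $[c,C]$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{e:A}. It gives $\phi(y+v)\ge c\phi(y)$ for $0\le v\le1/\rho(y)$, and so $\lambda\le C\rho$. The last bound follows by induction from $\lambda'=\lambda(\ell'+\lambda)$.

(ii) Log-concavity gives
\[
\omega\le\Phi(0)/\phi(0),\qquad\ell'(0)\le\ell'(\bar z)\le1/\omega,\qquad\Phi(\bar z+\omega x)\le\Phi(\bar z)e^x,
\]
and it gives exponential tails for $Z$. This proves the claims about $\omega\rho(\bar z)$ and $X$.

For an integer $q$, integrate the derivative of $(\ell')^{2q-1}\phi$ over $[-L,z]$. For large $L$ the lower boundary term has a favorable sign, so \eqref{e:A} gives
\[
\int_{-L}^z(\ell')^{2q}\phi\le\ell'(z)^{2q-1}\phi(z)+C\int_{-L}^z\rho^{2q-1}\phi .
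\]
Absorb the last integral by Young's inequality, and let $L\to\infty$. For $z\le0$, multiply by $\omega^{2q}$ and use $\omega\phi(z)=p_c$. As $z\to\infty$ the boundary term is negative, so $\E\rho(Z)^{2q}<\infty$, which covers $z>0$. The final claim follows from Markov's inequality, because $\rho$ is monotone in each tail.

(iii) The limit $\ell'(-\infty)$ lies in $(0,\infty]$. If it is finite, then $\ell'''$ is bounded in the left tail, so $\ell''\to0$. If it is infinite, use \eqref{e:A}. In both cases $\ell''/(\ell')^2\to0$. L'H\^opital's rule gives $\omega\ell'(z)\to1$, and $(1/\ell')'\to0$ extends this to bounded $x$. The other local limits follow, since $\omega\lambda(y)=O(p_c)$. By \eqref{e:F} and the uniform integrability supplied by (ii),
\[
I\to\int_{-\infty}^0(1,1+x)^\top(1,1+x)\,e^x\,dx,
\]
which is the identity.

(iv) If $\FF(z)$ were singular, $(w_1+w_2y)H(y)+w_2$ would vanish on $(-\infty,z)$ for some $w\ne0$. This is impossible because $H(-\infty)>0$. Now use continuity, (iii), and $\FF(0)\le\FF(z)\le\FF(\infty)$ for $z\ge0$.
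\end{proof}

Let $\xi$ be the vector consisting of the following functions of one unit:
\begin{itemize}
\item the first three orders of partial derivatives of $l$ at $0$;
\item an upper bound for the fourth derivatives on $|\theta|\le\varepsilon_0$;
\item the failure indicator if $z\le0$, or $(1-p_c)^{-1/400}$ times the survival indicator if $z>0$.
\end{itemize}
For a small fixed $\varepsilon_0$ we have
\begin{equation}\label{e:mom}
\E|\xi|^q\le Cp_c,\qquad1\le q\le400 .
\end{equation}
To check this, apply Lemma~\ref{l:tail} to three cases.
\begin{itemize}
\item For a failure, the derivatives are at most $C\{1+\omega\rho(Z)\}(1+|X|)^4e^{C\varepsilon_0|X|}$.
\item For a survivor with $z\le0$, they are at most $C\omega\phi(z)=Cp_c$.
\item For a survivor with $z>0$, they are at most $C\{(1+z)\rho(z)e^{C\varepsilon_0z}\}^4\le C(1-p_c)^{-1/400}$.
\end{itemize}
Choose the fourth-derivative bound to be constant for $x\in[-1,0]$. On that interval $\xi(x)$ and its first two derivatives are uniformly bounded, and $X$ has density at least $cp_c$.

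Put $W=m^{-1/2}\sum_i(\xi_i-\E\xi)$ and $\Lambda=1+|W|$. Rosenthal's inequality and \eqref{e:mom} give $\E\Lambda^{400}\le C$. So the event $\mathcal G=\{\Lambda\le m^{1/100}\}$ has probability $1-O(m^{-4})$. On $\mathcal G$ we have $r\ge m/2$.

\section{Expansion of the Posterior Probability}\label{a:post}
\subsection{Conditions on the Prior}
Let $\pi(\theta)$ be the prior density in the new coordinates. We need a bounded nonrandom vector $\bar g$ and a constant $K$ such that, on $\mathcal G$,
\begin{gather}
|\log\{\pi(\theta)/\pi(0)\}-\bar g\cdot\theta|\le K|\theta|(|\theta|+\Lambda/\sqrt m)\quad\text{for }|\theta|\le1/K,\label{e:P1}\\
\int\{\pi(\theta)/\pi(0)\}(1+\theta_2)^Ke^{-K|\theta|}\,d\theta\le K.\label{e:P2}
\end{gather}
For a smooth prior at a fixed parameter value, these follow from Taylor's theorem and \eqref{e:temp}. The vector $\bar g$ is computed at $r/n=p_c$.

\begin{lemma}\label{l:prior}
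The flat prior and the three priors of Section~\ref{s:priors} satisfy \eqref{e:P1} and \eqref{e:P2} uniformly in $z$ and the target. For the randomized prior this holds conditionally on $V$, uniformly in $V$.
\end{lemma}

\begin{proof}
Write $\hat\gamma,\hat\nu$ for the values at $\hat z$, and $\gamma,\nu$ for those at $z$. The prior \eqref{e:fam} becomes
\[
(1+\theta_2)^{\hat\gamma-2}\exp\{\hat\nu\omega(\theta_1+x_c\theta_2)\}.
\]
It is therefore enough to prove that
\begin{equation}\label{e:lip}
|\gamma|+\omega(1+x_c)|\nu|\le C,\qquad|\hat\gamma-\gamma|+\omega(1+x_c)|\hat\nu-\nu|\le C\Lambda/\sqrt m .
\end{equation}

Suppose that $z\le0$, and evaluate the formulas at $y=z+\omega x$. After the substitution $\JJ$, both $\gamma$ and $\omega\nu$ are rational expressions in
\[
x,\qquad\omega\phi(y)/p_c,\qquad\omega H(y),\qquad p_c^{-1}\JJ\FF(y)\JJ^\top,
\]
the direction of $\tilde\ba$, and the Lipschitz factor multiplying $V$. By Lemma~\ref{l:tail}, these quantities are bounded and uniformly Lipschitz for $|x|\le c$. The denominators are bounded away from zero there. Since $|\hat z-z|/\omega\le C|r-m|/m\le C\Lambda/\sqrt m$, we obtain \eqref{e:lip}.

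Suppose that $z>0$, and regard $\gamma$ and $\nu$ as functions of $q=1-\Phi(y)$ for $y\ge-1$. On this range $\FF^{\pm1}$ is bounded and $cq\le\phi\le C\rho q$. Lemma~\ref{l:tail} shows that both functions are $O(q^{1-\varepsilon})$, with derivative $O(q^{-\varepsilon})$ in $q$, for any $\varepsilon>0$. It also gives $1+x_c=O(q^{-\varepsilon})$ at $q=1-p_c$. This proves the first part of \eqref{e:lip}. The left side of the second part is at most $C|r/n-p_c|(1-p_c)^{-2\varepsilon}$. Take $\varepsilon=1/800$ and use the last component of $\xi$.
\end{proof}

\subsection{The Expansion}
Make a linear change of $\theta$ so that $I$ becomes the identity and the half-plane in \eqref{e:U} becomes $\theta_1\ge0$. By Lemma~\ref{l:tail}(iv), this map and its inverse are uniformly bounded. Transform $\xi$ and $\bar g$ accordingly. The first two coordinates of $W$ are now the score $S=(W_1,W_2)$. The coordinate $W_1$ is the original score in the direction $w=I^{-1}\tilde\ba/\|\ba\|$.

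Let $M_{ij}$ be the coordinates of $W$ that come from second derivatives. With subscripts on $l$ denoting derivatives at $0$, put
\[
L_{ijk}=\E l_{ijk}/p_c,\qquad L_{ij,k}=\E(l_{ij}l_k)/p_c,\qquad L_{1,1,1}=\E l_1^3/p_c .
\]

\begin{lemma}\label{l:laplace}
Under \eqref{e:P1} and \eqref{e:P2}, the posterior is proper on $\mathcal G$. On that event
\[
\Pn^{-1}(U)=W_1+m^{-1/2}Q(W)+O(\Lambda^8/m),
\]
where
\[
Q=\tfrac12M_{11}W_1+M_{12}W_2+\tfrac16L_{111}(W_1^2+2)+\tfrac12L_{112}W_1W_2+\tfrac12L_{122}(W_2^2+1)+\bar g_1 .
\]
\end{lemma}

\begin{proof}
Put $h=\sqrt m\,\theta$, and scale the posterior kernel to equal one at $h=0$. For $|h|\le m^{1/10}$, Taylor's theorem shows that the kernel is
\begin{equation}\label{e:kernel}
e^{h\cdot S-|h|^2/2}\big[1+m^{-1/2}P(h)+O\{\Lambda^2(1+|h|)^6/m\}\big],
\end{equation}
where $P(h)=\frac12h^\top Mh+\frac16\sum L_{ijk}h_ih_jh_k+\bar g\cdot h$.

Next we bound the tail. The log-likelihood ratio plus $K\log\sigma$ is concave in $\theta$, because $r\ge K$. It vanishes at $0$ and is at most $-|h|^2/4$ on the circle $|h|=m^{1/10}$. Outside that circle it is therefore at most
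\[
-m^{1/10}|h|/4\le-m^{1/5}/8-m^{3/5}|\theta|/8 .
\]
By \eqref{e:P2}, the kernel has mass at most $Cm\exp(-m^{1/5}/8)$ there. The corresponding Gaussian tail is equally small. Both are negligible relative to $\Pn(\pm W_1)\ge\exp(-Cm^{1/50})$.

Let $\E_\pm$ denote expectation for a normal vector $h$ with mean $S$ and identity covariance, conditioned on $\pm h_1>0$. Then $\E_\pm|h|^j\le C\Lambda^j$. So the masses of the two half-planes are proportional to
\[
\Pn(\pm W_1)\{1+m^{-1/2}\E_\pm P+O(\Lambda^8/m)\}.
\]
For the unconditioned normal vector, the covariances of $1\{h_1>0\}$ with $h_1$, $h_1^2$ and $h_1^3$ are $\pn(W_1)$ times $1$, $W_1$ and $W_1^2+2$. Thus $\Cov(1\{h_1>0\},P)=\pn(W_1)Q$.

Put $G(x)=\log\{\Pn(x)/\Pn(-x)\}$. Then $\E_+P-\E_-P=G'(W_1)Q$, and so
\[
G\{\Pn^{-1}(U)\}=G(W_1)+m^{-1/2}G'(W_1)Q+O(\Lambda^8/m).
\]
The lemma follows because $G'\ge c$ and $|G''|\le C$.
\end{proof}

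\section{An Edgeworth Expansion under Heavy Censoring}\label{a:edge}
Let $v_0=(1,0,\dots,0)$, so that $W_1=v_0\cdot W$.

\begin{lemma}\label{l:edge}
Let $V'$ be bounded and independent of the data, with mean zero and characteristic function $\chi$. Let
\[
T=W_1+m^{-1/2}\{Q(W)+V'\}+m^{-1}R(W),
\]
where $Q$ and $R$ are polynomials of degree at most $8$ with bounded coefficients. Suppose that for each $\tau$ with $m^{-1/10}\le|\tau|\le m^{1/2}$, either $|\chi(\tau)|\le Cm^{-6/5}$ or
\begin{equation}\label{e:cr}
|\E e^{i\tau v\cdot\xi}|\le1-cp_c(1+|\tau|)m^{-9/10}\quad\text{whenever }|v-v_0|\le m^{-1/3}.
\end{equation}
Let $N$ be a centered normal vector with covariance $\Sigma=\Cov(\xi)/p_c$. Then, uniformly in $x$,
\[
\Pr(T\le x)=\Pn(x)-\frac{\pn(x)}{\sqrt m}\Big[\tfrac16L_{1,1,1}(x^2-1)+\E\{Q(N)\mid N_1=x\}\Big]+O(1/m).
\]
\end{lemma}

\begin{proof}
Center $\xi$ and put $f(t)=\E e^{itT}$. The proposed approximation has a bounded derivative, and its Fourier transform is
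\[
f_0(t)=e^{-t^2/2}\Big\{1+\frac{L_{1,1,1}(it)^3}{6\sqrt m}\Big\}+\frac{it}{\sqrt m}\E\{Q(N)e^{itN_1}\}.
\]
By Esseen's smoothing inequality (Feller 1971, Section~XVI.3), the error is at most $C\int_{-m}^m|f-f_0|\,dt/|t|+C/m$. We bound the integral in two ranges.

\emph{The range $|t|\le m^{2/5}$.} By \eqref{e:mom}, the derivatives of $\log\E e^{iy\cdot\xi}$ of orders $2$ to $400$ are $O(p_c)$ near $y=0$. Hence, for $|y|\le2m^{2/5}$,
\[
\E e^{iy\cdot W}=\exp\{-y^\top\Sigma y/2+\Delta(y)\},
\]
where $\Delta$ and its derivatives are $O\{(1+|y|)^3/\sqrt m\}$. Moreover,
\[
\Delta(tv_0)=L_{1,1,1}(it)^3/(6\sqrt m)+O(t^4/m),\qquad|\Delta(tv_0)|\le t^2/4 .
\]
So $\E e^{itW_1}$ equals the first term of $f_0$, up to $O\{m^{-1}t^4(1+t^2)e^{-t^2/4}\}$. Differentiation gives, for multi-indices $\beta$ with $|\beta|\le72$,
\[
\E(W^\beta e^{itW_1})=\E(N^\beta e^{itN_1})+O\{m^{-1/2}(1+|t|)^Ce^{-t^2/4}\}.
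\]
Expand $e^{it(T-W_1)}$ through order $9$. Using $\E V'=0$ and $\E|T-W_1|^{10}\le Cm^{-5}$, we get
\[
|f-f_0|\le Cm^{-1}|t|(1+|t|)^Ce^{-t^2/4}+C|t|^{10}m^{-5}.
\]
This range contributes $O(1/m)$.

\emph{The range $m^{2/5}\le|t|\le m$.} Here $f_0$ is negligible, and it suffices to show that $|f(t)|\le Cm^{-6/5}$. Put $\tau=t/\sqrt m$ and $T_0(W)=T-V'/\sqrt m$. Then $f(t)=\chi(\tau)\E e^{itT_0}$, so we may assume \eqref{e:cr}.

Let $k=m^{19/20}/(1+|\tau|)$ and $n''=\lceil k/p_c\rceil$. Split $W=W'+W''$, where $W''$ comes from the first $n''$ units. Rosenthal's inequality gives $\E|W''|^q\le C(k/m)^{q/2}$ for $2\le q\le400$. Write
\[
T_0(W)=T_0(W')+v\cdot W''+D,\qquad v=\nabla T_0(W').
\]
The polynomial $D$ satisfies $|D|\le Cm^{-1/2}|W''|^2(1+|W'|+|W''|)^6$. Therefore
\[
\E|tD|^{40}\le C(|\tau|k/m)^{40}\le Cm^{-2}.
\]
Outside an event of probability $O(m^{-4})$ we have $|W'|\le m^{1/100}$, and then $|v-v_0|\le m^{-1/3}$.

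Condition on such a $W'$, and expand $e^{itD}$ through order $39$. Each term is a derivative, of order at most $312$, of the characteristic function of $W''$ at $tv$. Its coefficient is at most $m^C$. Derivatives of the one-unit characteristic function are $O(p_c)$, and $n''p_c\le m$. By \eqref{e:cr}, each term is thus at most
\[
m^C|\E e^{i\tau v\cdot\xi}|^{n''-312}\le m^C\exp(-cm^{1/20}).
\]
Hence $|f(t)|\le Cm^{-2}$.
\end{proof}

\section{Proofs of Theorems~\ref{t:exp} and~\ref{t:unif}}
By Lemma~\ref{l:laplace}, on $\mathcal G$ the variable $\Pn^{-1}(U)$ lies between two statistics $T$ of the form in Lemma~\ref{l:edge}, with $R=\pm C(1+|W|^2)^4$. For the randomized prior, take $Q$ to be the polynomial for $V=0$, and put
\[
V'=V\min\{1,2(1-p_c)\}\ip\bb\bu .
\]
For the other priors put $V'=0$. It remains to verify the hypothesis of Lemma~\ref{l:edge} and to compute the coefficient.

\subsection{The Characteristic Function Condition}
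First assume the restriction in Theorem~\ref{t:unif}(b). This includes any fixed $z$, and so covers Theorem~\ref{t:exp}. For a failure at $x\in[-1,0]$,
\[
v_0\cdot\xi(x)=(w_1+w_2x)\,\omega\ell'(\bar z+\omega x)+w_2,\qquad c\le|w|\le C .
\]
We claim that the largest absolute derivative of this function on $[-1,0]$ is at least $c$.

The function is never constant. If it were, analyticity and the zero of $\ell'$ would force $(w_1+w_2x)\ell'\equiv0$. Compactness therefore proves the claim for $z\ge z_*$, for any fixed $z_*$. As $z\to-\infty$, Lemma~\ref{l:tail}(iii) shows that the derivative is $w_2+o(1)$ and that $w-\tilde\ba/|\tilde\ba|\to0$. For a quantile, $\tilde\ba$ is proportional to $(1,x_p)$, where $x_p=\{\Phi^{-1}(p)-z\}/\omega$. The restriction gives $|x_p|\ge\varepsilon/2$ when $z$ is sufficiently negative. For the target $\sigma$ we have $\tilde\ba=(0,1)$. In both cases $|w_2|\ge c$, which proves the claim.

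The second derivative of $\xi(x)$ is bounded. So, for $v$ near $v_0$, the absolute derivative of $v\cdot\xi(x)$ lies in $[c,C]$ on an interval of length $c$. A change of variable on that interval gives
\[
1-|\E e^{i\tau v\cdot\xi}|=\min_y\E\{1-\cos(\tau v\cdot\xi-y)\}\ge cp_c\min(\tau^2,1).
\]
This implies \eqref{e:cr} throughout the required range.

For Theorem~\ref{t:unif}(a), we must also treat $p_c<\varepsilon$ and $|\log(p/p_c)|<\varepsilon$, for one small fixed $\varepsilon$. By Lemma~\ref{l:tail}(iii), $B=\ip\bb\bu$ then lies in $[\frac12,2]$. We have
\[
\chi(\tau)=\{\sin(\tau B/2)/(\tau B/2)\}^4 .
\]
For $|\tau|\le\tau_0$, a small constant, \eqref{e:mom} gives $|\E e^{i\tau v\cdot\xi}|\le1-cp_c\tau^2$, which implies \eqref{e:cr}. Let $|\tau|>\tau_0$. If $\tau B$ is within $|\tau|m^{-3/10}$ of $2\pi\mathbb Z$, then $|\chi(\tau)|\le16m^{-6/5}$.

Otherwise, compare a survivor with a failure at $x\in[-cm^{-3/10},0]$. The log-likelihoods of a failure at $t_c$ and of a survivor differ by the log hazard. Hence their values of $v_0\cdot\xi$ differ by exactly $B$. For the pair being compared, the values of $v\cdot\xi$ therefore differ by $B$ up to an error of at most $m^{-3/10}/2$. Two independent units form such a pair with probability at least $cp_cm^{-3/10}$. With $\xi'$ an independent copy of $\xi$, it follows that
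\[
1-|\E e^{i\tau v\cdot\xi}|^2=\E[1-\cos\{\tau v\cdot(\xi-\xi')\}]\ge cp_cm^{-3/10}\,\tau^2m^{-3/5}.
\]
This again gives \eqref{e:cr}.

\subsection{The Coefficient}
The bracket in Lemma~\ref{l:edge} equals
\[
\tfrac16L_{1,1,1}(x^2-1)+\tfrac12L_{11,1}x^2+L_{12,2}+\tfrac16L_{111}(x^2+2)+L_{122}+\bar g_1 .
\]
Let $I(\theta)$ be the information divided by the true $p_c$. The Bartlett identities are
\[
L_{111}+3L_{11,1}+L_{1,1,1}=0,\qquad\partial_kI_{ij}=-L_{ijk}-L_{ij,k}.
\]
They reduce the bracket to the bounded constant
\[
\bar g_1-\tfrac12\partial_1I_{11}-\partial_2I_{12}=\frac{\dv(\pi\eta)}{\pi}\bigg|_{\theta=0},\qquad
\eta=\frac{I^{-1}\nabla\theta_1}{(\nabla\theta_1^\top I^{-1}\nabla\theta_1)^{1/2}}.
\]
This is the classical matching expression, and it does not depend on the coordinates.

In the coordinates $(\mu,\sigma)$ put $\eta_\ba=\sigma\FF^{-1}\ba/(\ba^\top\FF^{-1}\ba)^{1/2}$. For the target $\sigma$ we have $\eta=-\sqrt{p_c}\,\eta_{\be_\sigma}$. For a quantile, $\theta_1$ is a positive multiple of $\zeta-k$, where $k=\Phi^{-1}(p)$ and $\zeta=(k-\mu)/\sigma$. Thus $\eta=-\sqrt{p_c}\,\eta_{(1,\zeta)}$, with $p_c$ held at its true value. The variation of $\zeta$ adds nothing to the divergence, because $\nabla\zeta$ is parallel to $\ba$ and $\ba^\top\partial\eta_\ba/\partial a_2=0$.

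Finally, $\nabla z=-\be/\sigma$, and \eqref{e:F} gives $(\FF^{-1})'=-\phi\,\FF^{-1}\bb\bb^\top\FF^{-1}$. Hence
\begin{equation}\label{e:div}
\frac{\dv(\pi\eta_\ba)}{\pi}
=-\frac{\bg^\top\FF^{-1}\ba}{(\ba^\top\FF^{-1}\ba)^{1/2}}
-\be^\top\frac{d}{dz}\frac{\FF^{-1}\ba}{(\ba^\top\FF^{-1}\ba)^{1/2}}
=\frac{\delta}{\sqrt{p_c}} .
\end{equation}
So the bracket equals $-\delta$. In view of \eqref{e:U}, this proves Theorem~\ref{t:exp} and Theorem~\ref{t:unif}(a) and (b).

\subsection{The Lattice Effect}
For Theorem~\ref{t:unif}(c), take $t_c=1$, let $t_1,\dots,t_r$ be the failure times, and put $\beta=1/\sigma$. Given $\beta$, the posterior of $e^z$ is gamma with shape $r+\hat\nu$ and rate $\sum t_j^\beta+n-r$. This rate lies in $[n-r,n]$. At the true parameter, $ne^z\to m$.

On the event $r=\lfloor m\rfloor$, the posterior is proper for large $n$, and $\hat\nu$ converges to some $\nu_0\ge0$. Hence $U$ converges, uniformly on this event, to the constant $\Pr\{\mathrm{Gamma}(r+\nu_0,1)\ge m\}$. The probability of the event tends to the stated Poisson probability. Taking $\alpha$ just below and just above the constant proves (c).\qed

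\section{Proof of Theorem~\ref{t:lower}}
\subsection{Smooth Priors}
The vectors $\pm\bu$ for quantiles are dense in the unit circle, and $\delta$ is odd and continuous in $\bu$. By Theorem~\ref{t:exp}, the limit in (a) is $d_\alpha\max_{\|\bu\|=1}|\delta|$.

Let $\bu_1,\bu_2,\bu_3$ be the unit vectors at which the cosine in \eqref{e:harm} equals one. They are $120^\circ$ apart and sum to zero. Thus, for every $\bg$,
\begin{equation}\label{e:three}
\delta(\bu_1)+\delta(\bu_2)+\delta(\bu_3)=-3\kappa .
\end{equation}
So $\max|\delta|\ge\kappa$. Equality requires $\ip{\bg_*-\bg}{\bu_j}\ge0$ for all $j$, which forces $\bg=\bg_*$. The converse is clear from \eqref{e:harm}.

\subsection{Continuous Priors}
We first show that, for a tempered prior and a smooth compactly supported $f(\mu,\sigma)$,
\begin{equation}\label{e:weak}
\sqrt n\iint f\pi\,\Err\,d\mu\,d\sigma\to-d_\alpha\iint\pi\,\eta_\ba\cdot\nabla f\,d\mu\,d\sigma .
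\end{equation}
Let $\mathcal K$ be a compact rectangle whose interior contains the support of $f$. Define the statistic
\[
Y=\frac{\Cov(f,\,1\{\psi\le q_\alpha\}\mid\text{data})}{\Pr(\mathcal K\mid\text{data})},
\]
with $Y=0$ if the posterior is improper. Then $|Y|\le\sup|f|$. Condition \eqref{e:P2} holds uniformly on $\mathcal K$, so the posterior is proper on $\mathcal G$. Fubini's theorem now gives
\[
\iint f\pi\,\Err\,d\mu\,d\sigma=\iint_{\mathcal K}\pi\,\E_{\mu,\sigma}(Y)\,d\mu\,d\sigma+O(n^{-4}).
\]

Repeat the first two steps in the proof of Lemma~\ref{l:laplace}, using continuity of $\pi$ in place of \eqref{e:P1}. Uniformly on $\mathcal G$ and over $\mathcal K$, the posterior density of $h$ on $|h|\le m^{1/10}$ is $1+o(1)$ times the normal density with mean $S$ and identity covariance. The remaining mass is at most $\exp(-m^{1/5}/9)$.

If the true parameter is in a small neighborhood of the support of $f$, then $\Pr(\mathcal K\mid\text{data})\to1$. Linearizing $f$ and $\psi$ gives $\sqrt n\,Y=-d_\alpha\eta_\ba\cdot\nabla f+o(1)$. Elsewhere in $\mathcal K$, the numerator of $Y$ is $O\{\exp(-m^{1/5}/9)\}$ and the denominator is at least $\exp(-Cm^{1/50})$. This proves \eqref{e:weak}.

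Now take the three targets in \eqref{e:three} at the given point. If one of them is $\sigma$, use a nearby quantile; this changes the constants below arbitrarily little. Choose smooth functions $c_j$, equal to $\pm1$ at the point, such that $\sum c_j\eta_{\ba_j}=0$ nearby. Apply \eqref{e:weak} to $c_jf$, with $f\ge0$, and add:
\[
\sum_j\sqrt n\iint c_jf\pi\,\Err_j\,d\mu\,d\sigma\to d_\alpha\iint f\pi\sum_jc_j\dv\eta_{\ba_j}\,d\mu\,d\sigma .
\]
By \eqref{e:div} with $\pi\equiv1$ and \eqref{e:three}, the sum on the right has absolute value $3\kappa/\sqrt{p_c}$ at the point. Shrinking the support of $f$ proves (b).

\subsection{Two Targets}
Suppose that (c) fails on an open set. By \eqref{e:weak}, $\dv(\pi\eta_{\ba_j})=0$ there for $j=1,2$, in the sense of distributions. The two fields are smooth and linearly independent. So $\nabla\pi$ is $\pi$ times a smooth field, and $\pi$ is smooth on the set. By \eqref{e:div},
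\begin{equation}\label{e:two}
\ip\bg{\bu_j}=s(z,\ba_j)\ip\bb{\bu_j},\qquad j=1,2 .
\end{equation}
These equations determine $\bg=\nu(z)\be+\gamma(z)\be_\sigma$, where $\nu$ and $\gamma$ are analytic on the whole line. Since
\[
d\log(\sigma\pi)=\nu(z)\,dz-\gamma(z)\,d\log\sigma ,
\]
equality of mixed derivatives makes $\gamma$ constant on an interval. By analyticity it is constant everywhere. We show that its limits at $\pm\infty$ differ.

As $z\to\infty$, $\FF$ has a nonsingular limit. The right sides of \eqref{e:two} are bounded by $\phi(z)$ times a polynomial in $z$ and $\rho(z)$. So $\gamma=g_2-zg_1\to0$.

As $z\to-\infty$, Lemma~\ref{l:tail}(iii) shows that $I^{-1}\tilde\ba_j$ is proportional to $(x_j,1)$, where $x_1\ne x_2$ and $x_j\to0$. Then \eqref{e:two} reads $\omega\nu x_j+\gamma=G_z(x_j)$, where
\[
G_z(x)=(1+\omega Hx)\Big\{(I^{-1}\tilde\bb)_1-\frac{x(1+\omega Hx)}{2\,(x,1)I(x,1)^\top}\Big\}.
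\]
The derivative of $G_z$ is uniformly bounded on $[-1,1]$, and $G_z(0)\to1$. By the mean value theorem $\omega\nu$ is bounded, so $\gamma\to1$. This contradiction proves (c).\qed

\section{Derivations of the Reference Priors}
For sufficiently negative $z$, Lemma~\ref{l:tail} and the identity $\FF=p_c\JJ^{-1}I\JJ^{-\top}$ place the eigenvalues of $\FF$ between $p_c^{3/2}$ and $p_c^{1/2}$. So $\sqrt{f_{11}}$ and $\sqrt{J_k}$ decay exponentially as $z\to-\infty$, even after multiplication by the logarithms that occur below. As $z\to\infty$, $\FF(z)$ converges exponentially fast.

Omitting the factor $n$, the information matrices have the following diagonals and determinants (TLNM, Appendix~B). Here $k=\Phi^{-1}(p)$.
\[
\begin{array}{llll}
\text{Coordinates}&\text{Diagonal}&\text{Determinant}&z\\[2pt]
(y_p,\sigma)&f_{11}/\sigma^2,\ J_k/\sigma^2&\det\FF/\sigma^4&k+(y_c-y_p)/\sigma\\
(\zeta,\sigma)&f_{11},\ J_\zeta/\sigma^2&\det\FF/\sigma^2&\zeta+(y_c-\log t_e)/\sigma
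\end{array}
\]

\subsection{The Orderings with $\sigma$ First}
The conditional density is proportional to $\sqrt{f_{11}(z)}$, and its mass escapes to $z=+\infty$. Its normalizing constant is asymptotically independent of $\sigma$. We have $\det\mathcal I/\mathcal I_{22}=\det\FF/(\sigma^2f_{11})$. The conditional mean of $\log(\det\FF/f_{11})$ tends to its value at $z=\infty$. So the marginal prior tends to a multiple of $1/\sigma$, which proves (a).

\subsection{The Ordering $\{\zeta,\sigma\}$}
The conditional density of $v=\log\sigma$ is proportional to $\sqrt{J_\zeta(z)}$. This weight tends to $c_0$ as $v\to\infty$. As $v\to-\infty$ it tends to $0$ if $t_e>t_c$ and to $c_\infty$ if $t_e<t_c$. Each convergence is at least exponentially fast. If $t_e=t_c$, the weight is constant.

So the normalizing constant is asymptotic to $N$ times a sequence that does not depend on $\zeta$. The conditional law of $z$ tends to the law with mass $w$ at $\zeta$ and mass $1-w$ at $+\infty$. Averaging $\frac12\log(\det\FF/J_\zeta)$ gives (b).

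\subsection{The Ordering $\{y_p,\sigma\}$}
Now put $c_0=\sqrt{J_k(k)}$ and $c_\infty=\sqrt{J_k(\infty)}\ge c_0$. The conditional weight of $v=\log\sigma$ is $\sqrt{J_k(z)}$. Up to a function that is integrable against $1+|v|$, this weight equals
\[
c_01\{v>0\}\ \text{ if }y_p>y_c,\qquad c_01\{v>0\}+c_\infty1\{v<0\}\ \text{ if }y_p<y_c .
\]
The corresponding normalizing constants and conditional means of $v$ are
\begin{align*}
N_+&=c_0B_i+O(1),&\bar v_+&=B_i/2+O(1),\\
N_-&=c_0B_i+c_\infty A_i+O(1),&\bar v_-&=\frac{c_0B_i^2-c_\infty A_i^2}{2(c_0B_i+c_\infty A_i)}+O(1).
\end{align*}
We have $\frac12\log(\det\mathcal I/\mathcal I_{22})=-v+\frac12\log(\det\FF/J_k)$, and the last term has bounded conditional mean. So the ratio in (c) is at most $C(N_-/N_+)\exp(\bar v_--\bar v_+)$. Finally, $N_-/N_+=O(A_i)$ and
\[
\bar v_+-\bar v_-=\frac{c_\infty A_i(A_i+B_i)}{2(c_0B_i+c_\infty A_i)}+O(1)\ge\frac{A_i}2+O(1).
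\]
This proves (c).\qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ajmal, M., M. Y. Danish and A. Tahira (2022). Bayesian reference analysis for proportional hazards model of random censorship with Weibull distribution. \emph{Kybernetika} 58, 25--42.
\item Bai, Z. D. and C. R. Rao (1991). Edgeworth expansion of a function of sample means. \emph{Ann. Statist.} 19, 1295--1315.
\item Bentkus, V., F. G\"otze and W. R. van Zwet (1997). An Edgeworth expansion for symmetric statistics. \emph{Ann. Statist.} 25, 851--896.
\item Berger, J. O. and J. M. Bernardo (1992). On the development of reference priors. In \emph{Bayesian Statistics 4}, 35--60. Oxford University Press.
\item Burridge, J. (1981). A note on maximum likelihood estimation for regression models using grouped data. \emph{J. Roy. Statist. Soc. B} 43, 41--45.
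\item Datta, G. S. (1996). On priors providing frequentist validity of Bayesian inference for multiple parametric functions. \emph{Biometrika} 83, 287--298.
\item Datta, G. S. and J. K. Ghosh (1995). On priors providing frequentist validity for Bayesian inference. \emph{Biometrika} 82, 37--45.
\item Datta, G. S. and R. Mukerjee (2004). \emph{Probability Matching Priors: Higher Order Asymptotics}. Springer.
\item De Santis, F., J. Mortera and A. Nardi (2001). Jeffreys priors for survival models with censored data. \emph{J. Statist. Plann. Inference} 99, 193--209.
\item DiCiccio, T. J., T. A. Kuffner and G. A. Young (2017). A simple analysis of the exact probability matching prior in the location-scale model. \emph{Amer. Statist.} 71, 302--304.
\item Escobar, L. A. and W. Q. Meeker (1994). Algorithm AS 292: Fisher information matrix for the extreme value, normal and logistic distributions and censored data. \emph{Appl. Statist.} 43, 533--540.
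\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.
\item Firth, D. (1993). Bias reduction of maximum likelihood estimates. \emph{Biometrika} 80, 27--38.
\item Jeng, S.-L., S. N. Lahiri and W. Q. Meeker (2005). Asymptotic properties of bootstrapped likelihood ratio statistics for time censored data. \emph{Statist. Sinica} 15, 35--57.
\item Lawless, J. F. (2003). \emph{Statistical Models and Methods for Lifetime Data}, 2nd ed. Wiley.
\item Peers, H. W. (1965). On confidence points and Bayesian probability points in the case of several parameters. \emph{J. Roy. Statist. Soc. B} 27, 9--16.
\item Stevens, W. L. (1950). Fiducial limits of the parameter of a discontinuous distribution. \emph{Biometrika} 37, 117--129.
\item Sun, D. (1997). A note on noninformative priors for Weibull distributions. \emph{J. Statist. Plann. Inference} 61, 319--338.
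\item Sweeting, T. J. (2001). Coverage probability bias, objective Bayes and the likelihood principle. \emph{Biometrika} 88, 657--675.
\item Sweeting, T. J. (2005). On the implementation of local probability matching priors for interest parameters. \emph{Biometrika} 92, 47--57.
\item Sweeting, T. and S. Jewson (2026). The predictive discrepancy: an objective Bayes criterion for constructing calibrating priors. arXiv:2611.15613.
\item Tian, Q., C. Lewis-Beck, J. B. Niemi and W. Q. Meeker (2024). Specifying prior distributions in reliability applications. \emph{Appl. Stoch. Models Bus. Ind.} 40. arXiv:2204.06099.
\item Wasserman, L. (2000). Asymptotic inference for mixture models using data-dependent priors. \emph{J. Roy. Statist. Soc. B} 62, 159--180.
\item Welch, B. L. and H. W. Peers (1963). On formulae for confidence points based on integrals of weighted likelihoods. \emph{J. Roy. Statist. Soc. B} 25, 318--329.
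\item Woodroofe, M. (1986). Very weak expansions for sequential confidence levels. \emph{Ann. Statist.} 14, 1049--1067.
\end{list}}

\end{document}
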